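\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{question}{Question}

\newcommand{\CC}{\mathrm{CC}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\chang}{\twoheadrightarrow}

\begin{document}

\title{On Chang's Conjecture at All Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eskew and Hayut asked whether $(\kappa^+,\kappa)\chang(\omega_1,\omega)$ can hold for all infinite cardinals $\kappa$. We give two partial answers. Relative to large cardinals, it can hold at all regular cardinals together with stationarily many singular cardinals of each cofinality. Under an iterability hypothesis, which is not known to be consistent with Martin's Maximum, Martin's Maximum implies it for every $\kappa$.
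\end{abstract}

\section{Introduction}

\emph{Chang's Conjecture} is a two-cardinal strengthening of the L\"owenheim--Skolem theorem; see \cite[Section 7.3]{CK}. The relation $(\kappa^+,\kappa)\chang(\mu^+,\mu)$ says that every structure on $\kappa^+$ in a countable language has an elementary substructure of size $\mu^+$ that meets $\kappa$ in a set of size $\mu$. We are concerned with the classical target $\mu=\omega$, and we use the following standard reformulation (see \cite[Section 1]{EH1}).

\begin{definition}
Let $\kappa$ be an infinite cardinal. The principle $\CC(\kappa)$ states that for every $F:(\kappa^+)^{<\omega}\to\kappa$ there is an uncountable $Y\subseteq\kappa^+$ such that $F[Y^{<\omega}]$ is countable.
\end{definition}

Thus $\CC(\omega)$ is trivial, and $\CC(\omega_1)$ is the usual Chang's Conjecture, whose consistency is due to Silver. The first singular instance, $\CC(\aleph_\omega)$, was shown consistent by Levinski, Magidor and Shelah \cite{LMS}. Hayut \cite{Hayut} lowered their hypothesis to less than a supercompact cardinal. The closest earlier work on simultaneous instances is the following.

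\begin{theorem}[Eskew--Hayut \cite{EH1,EH2}]
Each of the following is consistent relative to large cardinals.
\begin{enumerate}
\item $(\kappa^+,\kappa)\chang(\mu^+,\mu)$ holds whenever $\kappa$ is regular and $\mu<\kappa$ is infinite.
\item $(\kappa^+,\kappa)\chang(\mu^+,\mu)$ holds for all limit cardinals $\omega\leq\mu<\kappa<\aleph_{\omega^\omega}$.
\end{enumerate}
\end{theorem}

They also treat a longer interval of limit cardinals when the target is fixed \cite[Section 5]{EH2}, and they refute in $\ZFC$ the most generous global form of the conjecture. Their refutation does not apply to the target $(\omega_1,\omega)$, which led them to the following problem.

\begin{question}[Eskew--Hayut {\cite[Question 2]{EH2}}]
Can $\CC(\kappa)$ consistently hold for every infinite cardinal $\kappa$?
\end{question}

One difficulty is that the known proofs of $\CC(\kappa)$ for a singular $\kappa$ turn $\rho^+$ into $\omega_1$, where $\rho$ is a small copy of $\kappa$. Cardinals of different cofinalities appear to call for different choices of $\rho$, while there is only one $\omega_1$. We show that a single choice can serve all cofinalities.

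\begin{mainthm}
Assume that there is a Mahlo limit of supercompact cardinals. Then there is a model of $\ZFC$ in which
\begin{enumerate}
\item $\CC(\kappa)$ holds for every regular cardinal $\kappa$, and
\item for every regular cardinal $\nu$, $\CC(\kappa)$ holds for a stationary class of singular cardinals $\kappa$ of cofinality $\nu$.
\end{enumerate}
\end{mainthm}

We also prove that Martin's Maximum ($\MM$) implies $\CC(\kappa)$ for \emph{every} $\kappa$, provided that the generic iterates of $V$ satisfy an iterability hypothesis (Theorem~\ref{thm:mm}). We do not know that this hypothesis is consistent with $\MM$, so neither result settles the Question. The Main Theorem does not use the hypothesis.

Section~\ref{sec:basics} collects some facts about forcing. The conditional result is proved in Section~\ref{sec:mm}, and the Main Theorem in Section~\ref{sec:global}.

\section{Basics}\label{sec:basics}

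Our notation follows \cite{Jech}. We write $q\leq p$ when $q$ extends $p$, and we call a poset $\kappa$-closed if its descending sequences of length below $\kappa$ are bounded. If $\dot{\mbb Q}$ is an $\mbb S$-name for a poset, then the \emph{term forcing} $T(\mbb S,\dot{\mbb Q})$ consists of the canonical names for elements of $\dot{\mbb Q}$, with $\dot q\leq\dot p$ when $\Vdash_{\mbb S}\dot q\leq\dot p$. It is $\kappa$-closed if $\dot{\mbb Q}$ is forced to be $\kappa$-closed; see \cite[Section 22]{Cummings}.

The first lemma is \cite[Lemma 15.19]{Jech}, together with what its proof shows.

\begin{lemma}[Easton]\label{lem:easton}
Let $\kappa$ be regular, let $\mbb A$ be $\kappa$-c.c., and let $\mbb A'$ be $\kappa$-closed. Every sequence of ordinals of length less than $\kappa$ in $V^{\mbb A\times\mbb A'}$ belongs to $V^{\mbb A}$. Moreover, if $\dot x$ is a name for an ordinal, then for densely many $q\in\mbb A'$ there is an $\mbb A$-name $\tau$ with $(1,q)\Vdash\dot x=\tau$.
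\end{lemma}

\begin{lemma}\label{lem:split}
Let $\lambda$ be singular. Suppose that for unboundedly many regular $\kappa<\lambda$, the poset $\mbb B$ is the product of a $\kappa$-c.c.\ poset and a $\kappa$-closed poset. Then $\mbb B$ preserves $\lambda^+$.
\end{lemma}

\begin{proof}
Otherwise $\lambda^+$ acquires a cofinality less than $\lambda$. By Lemma~\ref{lem:easton}, a short cofinal sequence is then added by a $\kappa$-c.c.\ poset for some $\kappa<\lambda$, which is impossible.
\end{proof}

Regular cardinals will be handled by the following well-known argument; compare \cite{GJM}.

\begin{lemma}\label{lem:regular}
Let $\kappa$ be measurable, and let $\nu<\kappa$ be regular and uncountable. Let $\mbb R$ be $\omega_1$-closed of size less than $\kappa$, and let $\mbb Q$ be $\kappa$-closed. Then $\mbb R\times\Col(\nu,{<}\kappa)\times\mbb Q$ forces $(\kappa,\nu)\chang(\omega_1,\omega)$.
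\end{lemma}

\begin{proof}
If a $\kappa$-c.c.\ poset forces $(\kappa,\nu)\chang(\omega_1,\omega)$, then so does its product with any $\kappa$-closed poset \cite[Section 2]{EH1}. So we may ignore $\mbb Q$ and work in the extension by $\mbb R\times\Col(\nu,{<}\kappa)$. An ultrapower embedding $j$ of the ground model with critical point $\kappa$ lifts to this extension after forcing with $\Col(\nu,[\kappa,j(\kappa)))$. The latter poset is still $\omega_1$-closed, since no countable sequences were added.

Let $\chi$ be large, and let $N\prec H_\chi$ be countable and contain this poset, $\nu$, and a name for the ultrafilter derived from the lifted embedding. Take a descending $N$-generic sequence of conditions in $N$, and a lower bound $q$ of it. Put
\[
U=\{A\in N\cap\mathcal P(\kappa):q\Vdash\kappa\in j(A)\}.
\]
As $U$ is countable, $q$ forces $\kappa\in j(\bigcap U)$, so there is $\xi\in\bigcap U$ above $\sup(N\cap\kappa)$. If $f:\kappa\to\nu$ is in $N$, then $q$ forces $j(f)(\kappa)=\eta$ for some $\eta\in N$, and hence $f(\xi)=\eta$. Thus $\{f(\xi):f\in N,\ \mathrm{dom}(f)=\kappa\}$ is a countable elementary submodel of $H_\chi$ that contains $N\cup\{\xi\}$ and has no new ordinals below $\nu$. Repeating this step $\omega_1$ times gives the required substructure.
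\end{proof}

\section{Chang's Conjecture and Martin's Maximum}\label{sec:mm}

Suppose that $\NS_{\omega_1}$ is saturated. A \emph{generic iteration} of $V$ is a sequence of models $W_\alpha$ and embeddings $k_{\alpha\beta}:W_\alpha\to W_\beta$, formed in some generic extension, as follows. We have $W_0=V$; the model $W_{\alpha+1}$ is the ultrapower of $W_\alpha$ by a $W_\alpha$-generic filter $G_\alpha$ on $(\mathcal P(\omega_1)/\NS_{\omega_1})^{W_\alpha}$; and direct limits are taken at limit stages. All these models are well-founded \cite[Lemma 3.10]{Woodin}, and we call them \emph{generic iterates} of $V$.

\begin{definition}
An inner model $W$ is \emph{iterable above $\eta$} if there is a set $\mathcal E\in W$ of extenders with critical points above $\eta$ such that
\begin{enumerate}
\item $\mathcal E$ witnesses in $W$ that some cardinal is Woodin, and
\item $W$ has iteration strategies of every set length for normal iteration trees built from $\mathcal E$ and its images.
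\end{enumerate}
The hypothesis $\IH$ states that in every set-generic extension, every generic iterate of $V$ is iterable above every ordinal.
\end{definition}

This is a hypothesis of the same kind as the Strategic Branches Hypothesis of Martin and Steel \cite{MS}, except that it concerns the generic iterates of $V$. We use it only through Woodin's theorem on the extender algebra; see \cite{DS,Farah}.

\begin{theorem}[Woodin]\label{thm:woodin}
Suppose that $W$ is an inner model of $\ZFC$ that is iterable above $\eta$, and that $B\subseteq\eta$. Then there are an inner model $W^*$, an elementary embedding $\pi:W\to W^*$ that fixes every ordinal up to $\eta$, and a filter $G$ that is set-generic over $W^*$, such that $B\in W^*[G]$.
\end{theorem}

The device of iterating $V$ inside a collapse and pulling back a statement about the last model comes from work on Woodin's $\mbb P_{\max}$ theory; see in particular \cite{CS,AS}. The extender algebra is used to transfer statements about $\NS_{\omega_1}$ in \cite{DS}. The point here is that the range of the iteration map is itself a witness to Chang's Conjecture.

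\begin{theorem}\label{thm:mm}
Assume $\MM$ and $\IH$. Then $\CC(\lambda)$ holds for every infinite cardinal $\lambda$.
\end{theorem}

\begin{proof}
By \cite{FMS}, $\MM$ implies that $\NS_{\omega_1}$ is saturated, that $2^{\omega_1}=\omega_2$, and that $\CC(\omega_1)$ holds. So let $\lambda\geq\omega_2$ and $F:(\lambda^+)^{<\omega}\to\lambda$. Let $H\subseteq\Col(\omega,\lambda)$ be generic, and put $\Omega=(\lambda^+)^V=\omega_1^{V[H]}$.

In $V[H]$, fix pairwise disjoint stationary sets $S_{\alpha,n}\subseteq\Omega$, for $\alpha<\Omega$ and $n<\omega$. We build a generic iteration $\langle W_\alpha:\alpha\leq\Omega\rangle$ of $V$. By induction on $\alpha<\Omega$, the set $\mathcal P(\omega_1)^{W_\alpha}$ is countable in $V[H]$. By saturation, so is the set of maximal antichains of $(\mathcal P(\omega_1)/\NS_{\omega_1})^{W_\alpha}$ that lie in $W_\alpha$. Hence $W_\alpha$-generic filters exist below every condition. When $W_\alpha$ is reached, enumerate its stationary subsets of $\omega_1^{W_\alpha}$ as $\langle T_{\alpha,n}:n<\omega\rangle$. If $\beta\in S_{\alpha,n}$ and $\beta\geq\alpha$, choose $G_\beta$ to contain $k_{\alpha\beta}(T_{\alpha,n})$. Otherwise choose it arbitrarily.

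Let $W=W_\Omega$ and $k=k_{0\Omega}$. The critical points form a normal sequence cofinal in $\Omega$. So $\omega_1^W=\Omega$, and the $\beta$-th critical point is $\beta$ for all $\beta$ in some club $C$. Every stationary subset of $\Omega$ in $W$ has the form $k_{\alpha\Omega}(T_{\alpha,n})$, and this set contains $(C\cap S_{\alpha,n})\setminus\alpha$. It is therefore stationary in $V[H]$.

Now let $Y=k[(\lambda^+)^V]$. Then $Y$ has order type $\Omega$, and
\[
k(F)[Y^{<\omega}]\subseteq k[\lambda].
\]
In $V[H]$ there is a surjection $e:\omega\to k[\lambda]$. Choose $\eta$ above the rank of $k(F)$, and a set $B\subseteq\eta$ that codes $Y$ and $e$. By $\IH$, Theorem~\ref{thm:woodin} applies in $V[H]$. It gives $\pi:W\to W^*$ and $G$ with $B\in W^*[G]\subseteq V[H]$.

The embedding $\pi$ fixes $k(F)$, and $W$ and $W^*$ have the same subsets of $\Omega$. So the stationary subsets of $\Omega$ in $W^*$ are stationary in $V[H]$, and hence in $W^*[G]$. Some condition in $G$ forces this over $W^*$, together with the existence of $Y$ and $e$. By the elementarity of $\pi\circ k$, there is in $V$ a poset $\mbb Q$ that preserves stationary subsets of $\omega_1$, with names $\dot y$ and $\dot e$ such that
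\[
\Vdash_{\mbb Q}\ \dot y:\omega_1\to(\lambda^+)^V\text{ is injective},\quad \dot e:\omega\to\lambda,\quad F[\mathrm{ran}(\dot y)^{<\omega}]\subseteq\mathrm{ran}(\dot e).
\]
By $\MM$, there is a filter on $\mbb Q$ that decides every value of $\dot y$ and $\dot e$, and that decides, for each $a\in\omega_1^{<\omega}$, some $n$ with $F(\dot y\circ a)=\dot e(n)$. The decided values of $\dot y$ form an uncountable set whose image under $F$ is countable.
\end{proof}

By Theorem~\ref{thm:mm}, the Question has a positive answer if $\IH$ holds in some model of $\MM$. However, iterability in the presence of supercompact cardinals is a central open problem of inner model theory, and we do not know how to remove $\IH$ from the proof. In the next section we use large cardinals alone. We still reach all cofinalities, but only stationarily many singular cardinals of each.

\section{Chang's Conjecture at every cofinality}\label{sec:global}

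Let $\theta$ be a Mahlo limit of supercompact cardinals. Let $\langle\kappa_i:i<\theta\rangle$ be the increasing enumeration of the closure of the set of supercompact cardinals below $\theta$, and put $\delta=\kappa_0$. For $i>0$, let $\nu_i=\kappa_i$ if $\kappa_i$ is regular, and let $\nu_i=\kappa_i^+$ otherwise.

Suppose that $\mbb S\in V_\delta$ is a poset. Working in $V^{\mbb S}$, put $\nu_0=\omega_1$ and define
\[
\mbb R=\Col(\nu_0,{<}\kappa_1),\qquad \mbb L=\prod_{0<i<\theta}\Col(\nu_i,{<}\kappa_{i+1}).
\]
The product has Easton support: supports are bounded below $\theta$, and below every limit $i$ for which $\kappa_i$ is regular. Thus $\mbb R$ is $\omega_1$-closed and $\kappa_1$-c.c., and $\mbb L$ is $\kappa_1$-directed closed. Let
\[
\mbb P(\mbb S)=\mbb S*(\dot{\mbb R}\times\dot{\mbb L}).
\]
The usual factor analysis, with Lemmas~\ref{lem:easton} and~\ref{lem:split}, shows that $\mbb P(\mbb S)$ is $\theta$-c.c.\ and preserves the inaccessibility of $\theta$. In the extension, the uncountable regular cardinals below $\theta$ are exactly the $\nu_i$, and $\nu_i^+=\kappa_{i+1}$.

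It remains to choose $\mbb S$. Call a singular limit point $\mu$ of $\{\kappa_i:i<\theta\}$ \emph{$\mbb S$-good} if $\mbb P(\mbb S)$ forces $\CC(\mu)$. For $i<\theta$, define
\begin{align*}
Z_i(\mbb S)&=\{\mu<\theta:\mu\text{ is $\mbb S$-good and }\kappa_i^+<\cf(\mu)<\kappa_{i+1}\},\\
Z_*(\mbb S)&=\{\mu<\theta:\mu\text{ is $\mbb S$-good and }\Vdash_{\mbb S}\cf(\mu)=\omega\}.
\end{align*}

As in \cite{Hayut,EH1}, we shall find $\mbb S$ by applying an embedding to a list of counterexamples, one for each candidate. The collapses above $\kappa_1$ are handled by absorbing a generic for them below the image of the critical point and taking a master condition, as in \cite{EM}. The additional step is to evaluate the counterexamples at a cut of a singular cardinal. The cofinality of the cut can be prescribed without changing the cardinal that becomes $\omega_1$.

\begin{theorem}\label{thm:choice}
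There is a poset $\mbb S\in V_\delta$ such that $Z_i(\mbb S)$ is stationary in $\theta$ for every $i\in\theta\cup\{*\}$.
\end{theorem}

\begin{proof}
Suppose not. For each $\mbb S\in V_\delta$, choose $i(\mbb S)\in\theta\cup\{*\}$ such that $Z_{i(\mbb S)}(\mbb S)$ is nonstationary. Let $D\subseteq\theta$ be a club of limit points of $\{\kappa_i:i<\theta\}$ that avoids all these sets. Choose an inaccessible $\gamma<\theta$ above $\kappa_1$, and above $\kappa_{i(\mbb S)+1}$ whenever $i(\mbb S)\neq *$. Let $\vec\mu=\langle\mu_\alpha:\alpha\leq\gamma\rangle$ be increasing and continuous in $D$, with $\mu_0>\gamma$, and put $\lambda=\mu_\gamma$. Then $\lambda$ is singular and $|V_\lambda|=\lambda$.

Any $\lambda$ many functions in $\prod_{\alpha<\gamma}\mu_\alpha^+$ are eventually dominated by a single one. So there is a sequence $\langle f_\xi:\xi<\lambda^+\rangle$ in this product that is strictly increasing modulo the bounded subsets of $\gamma$.

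If $i=i(\mbb S)\neq *$, let $U_{\mbb S}$ be the image of a normal fine measure on $\mathcal P_{\kappa_{i+1}}(\gamma)$ under the map $x\mapsto\sup x$. This is a uniform $\kappa_{i+1}$-complete ultrafilter on $\gamma$. It concentrates on the limit ordinals $\alpha$ with $\kappa_i^+<\cf(\alpha)<\kappa_{i+1}$. By normality, every regressive function on $\gamma$ is bounded below $\gamma$ on a set in $U_{\mbb S}$.

\medskip\noindent\emph{The counterexamples.}
Let $I$ be the set of pairs $(\mbb S,\alpha)$ such that $\mbb S\in V_\delta$ is a poset and $\alpha<\gamma$ is a nonzero limit ordinal. For each such pair, choose a condition
\[
(s_{\mbb S,\alpha},\dot r_{\mbb S,\alpha},\dot p_{\mbb S,\alpha})\in\mbb P(\mbb S)
\]
and a name $\dot F_{\mbb S,\alpha}$ for a function from $(\mu_\alpha^+)^{<\omega}$ to $\mu_\alpha$. If $\mu_\alpha$ is not $\mbb S$-good, we require the condition to force that $\dot F_{\mbb S,\alpha}$ is a counterexample to $\CC(\mu_\alpha)$.

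Let $\mbb B$ be the full-support product $\prod_{(\mbb S,\alpha)\in I}T(\mbb S,\dot{\mbb L})$, restricted below $\langle\dot p_{\mbb S,\alpha}:(\mbb S,\alpha)\in I\rangle$. Suppose that $\gamma<\kappa_i<\lambda$. Cutting each copy of $\dot{\mbb L}$ after its $i$-th coordinate writes $\mbb B$ as a product of two posets. The upper one is $\kappa_{i+1}$-closed. The lower one is $\kappa_{i+1}$-c.c.\ by the $\Delta$-system argument, since $\kappa_{i+1}$ is inaccessible and $|I|=\gamma<\kappa_i$. By Lemma~\ref{lem:split}, $\mbb B$ preserves $\lambda^+$. Therefore
\[
\mbb S^*=\mbb B\times\Col(\omega,\lambda)
\]
forces that $(\lambda^+)^V=\omega_1$.

For $a=\langle\xi_0,\dots,\xi_{n-1}\rangle\in(\lambda^+)^{<\omega}$ and $\alpha<\gamma$, write $a_\alpha=\langle f_{\xi_0}(\alpha),\dots,f_{\xi_{n-1}}(\alpha)\rangle$. A \emph{name system} is a function $t$ on $I$ such that $t(\mbb S,\alpha)$ is an $\mbb S*\dot{\mbb R}$-name for an ordinal. We represent such a name as a function from a maximal antichain of $\mbb S*\dot{\mbb R}$ into the ordinals. Let $E_a$ be the set of $b\in\mbb B$ for which there is a name system $t$ such that, for all $(\mbb S,\alpha)\in I$,
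\begin{equation}\label{eq:decide}
(1,1,b(\mbb S,\alpha))\Vdash_{\mbb P(\mbb S)}\dot F_{\mbb S,\alpha}(a_\alpha)=t(\mbb S,\alpha).
\end{equation}
Applying Lemma~\ref{lem:easton} in each $V^{\mbb S}$, and then the maximal principle, we see that $E_a$ is dense in $\mbb B$.

\medskip\noindent\emph{The cut.}
Let $\chi>\theta$ be a regular cardinal such that all the objects above lie in $H_\chi$. Let $j:V\to M$ have critical point $\delta$, with $j(\delta)>|H_\chi|$ and with $M$ closed under $|H_\chi|$-sequences. Then $\mbb S^*\in j(V_\delta)$. Put
\[
N=\{j(f)(u):f\in H_\chi,\ \mathrm{dom}(f)=V_\delta,\ u\in j(V_\delta)\}.
\]
This is an elementary submodel of $j(H_\chi)$ containing $j[H_\chi]\cup j(V_\delta)$. It belongs to $M$ and has size $j(\delta)$ there. Let $\alpha^*=\sup j[\gamma]$. Then $\alpha^*<j(\gamma)$ and $\cf^M(\alpha^*)=\gamma$. Since every function from $V_\delta$ to $\gamma$ is bounded, $N\cap j(\gamma)\subseteq\alpha^*$.

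Let $i^*=j(\mbb S\mapsto i(\mbb S))(\mbb S^*)$. We choose a limit ordinal $\beta\in[\alpha^*,j(\gamma))$ as follows. If $i^*=*$, let $\beta=\alpha^*$. Otherwise let $U=j(\mbb S\mapsto U_{\mbb S})(\mbb S^*)$. This ultrafilter belongs to $N$ and is $j(\kappa_1)$-complete in $M$, so we may pick $\beta\in\bigcap(U\cap N)$. Uniformity gives $\beta\geq\alpha^*$.

In either case, put
\[
N'=\{h(\beta):h\in N,\ \mathrm{dom}(h)=j(\gamma)\}.
\]
Then $N'\in M$ and $N\cup\{\beta\}\subseteq N'\prec j(H_\chi)$. Moreover,
\begin{equation}\label{eq:cut}
N'\cap\beta\subseteq\alpha^*.
\end{equation}
This is clear if $i^*=*$. Otherwise, suppose that $h\in N$ and $h(\beta)<\beta$. The set $\{\alpha:h(\alpha)<\alpha\}$ is in $N$ and contains $\beta$, so it is in $U$. Hence there is $\eta<j(\gamma)$ with $\{\alpha:h(\alpha)<\eta\}\in U$. By elementarity we can take $\eta\in N$, and then $h(\beta)<\eta<\alpha^*$.

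Let $\mu=j(\vec\mu)(\beta)$. Then $\mu\in j(D)$, so $M$ believes that $\mu\notin Z_{i^*}(\mbb S^*)$. On the other hand, $\mu$ satisfies in $M$ the cofinality requirement in the definition of that set. If $i^*=*$, this is because $\mbb S^*$ makes $\gamma$ countable. Otherwise it follows from the choice of $U$ and $\beta$. Thus $\mu$ is not $\mbb S^*$-good in $M$.

Let $(s,\dot r,\dot p)$ and $\dot F$ be the entries at $(\mbb S^*,\beta)$ of the $j$-images of our lists of conditions and names. Over $M$, the condition $(s,\dot r,\dot p)$ forces that $\dot F$ is a counterexample to $\CC(\mu)$. We shall contradict this.

\medskip\noindent\emph{The master condition.}
Let $G=K\times g$ be $V$-generic for $\mbb S^*$, with $s\in G$, and work in $M[G]$. There $(\lambda^+)^V=\omega_1$, and the ground model's $V_\lambda$ is countable. Let $\mbb R^*$ and $\mbb L^*$ be the two factors that follow $\mbb S^*$ in $M$'s version of $\mbb P(\mbb S^*)$. The set
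\[
\{j(b)(\mbb S^*,\beta)^G:b\in K\}
\]
belongs to $M[G]$. It is a directed subset of $\mbb L^*$ of size less than $j(\delta)$, so it has a lower bound $q$. By the definition of $\mbb B$, we have $q\leq\dot p^G$.

For a name system $t\in V$, write $t^*=j(t)(\mbb S^*,\beta)$, and regard it as an $\mbb R^*$-name over $M[G]$. Consider the name systems $t$ such that each $t(\mbb S,\alpha)$ names an ordinal below $\alpha$. They all lie in $V_\lambda$, so the corresponding names $t^*$ can be enumerated in $M[G]$ as $\langle\dot\eta_n:n<\omega\rangle$. Each $\dot\eta_n$ belongs to $N'[G]$ and names an ordinal below $\beta$.

Since $\mbb S^*\in N'$ and $\mbb S^*\subseteq N'$, the model $N'[G]$ is elementary in $j(H_\chi)[G]$ and has the same ordinals as $N'$. Starting with $r_0=\dot r^G$, choose a descending sequence $\langle r_n:n<\omega\rangle$ in $\mbb R^*\cap N'[G]$ such that $r_{n+1}$ decides $\dot\eta_n$. The decided values lie in $N'\cap\beta$, so they are below $\alpha^*$ by \eqref{eq:cut}. Let $r^*$ be a lower bound of this sequence.

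Force with $\mbb R^*\times\mbb L^*$ below $(r^*,q)$. Let $R$ be the generic filter on $\mbb R^*$, let $F$ interpret $\dot F$, and put
\[
Y=\{j(f_\xi)(\beta):\xi<(\lambda^+)^V\}.
\]
This is a subset of $(\mu^+)^M$ that belongs to $M$. Its displayed elements are distinct because $\beta\geq\alpha^*$. As $\mbb R^*\times\mbb L^*$ is $\omega_1$-closed, $Y$ remains uncountable. We claim that $F[Y^{<\omega}]$ is contained in the countable set
\[
Z=\{(t^*)^R:t\text{ is a name system in }(V_\lambda)^V\}.
\]

Let $y\in Y^{<\omega}$. Then $y=j(\alpha\mapsto a_\alpha)(\beta)$ for some $a\in((\lambda^+)^V)^{<\omega}$. Choose $b\in K\cap E_a$, and a name system $t$ satisfying \eqref{eq:decide}. Since $q\leq j(b)(\mbb S^*,\beta)^G$, we have $F(y)=(t^*)^R$.

Let $u(\mbb S,\alpha)$ name the least $\eta$ such that $t(\mbb S,\alpha)<\mu_\eta$. This ordinal is below $\alpha$, since $\alpha$ is a limit and $t(\mbb S,\alpha)$ names an ordinal below $\mu_\alpha$. Hence $u^*$ is one of the $\dot\eta_n$, and $(u^*)^R<\alpha^*$. It follows that $F(y)<j(\mu_\eta)$ for some $\eta<\gamma$.

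Finally, let $v(\mbb S,\alpha)$ name $\min(t(\mbb S,\alpha),\mu_\eta)$. Then $v\in(V_\lambda)^V$ and $F(y)=(v^*)^R\in Z$. So $F$ is not a counterexample to $\CC(\mu)$, although the generic filter contains $(s,\dot r,\dot p)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\mbb S$ as in Theorem~\ref{thm:choice}, and force with $\mbb P(\mbb S)$. Our model is the $V_\theta$ of the extension.

Let $i<\theta$. In $V^{\mbb S}$, the cardinal $\kappa_{i+1}$ is measurable, and $\mbb R\times\mbb L$ is the product of an $\omega_1$-closed poset of size less than $\kappa_{i+1}$, the collapse $\Col(\nu_i,{<}\kappa_{i+1})$, and a $\kappa_{i+1}$-closed poset. Lemma~\ref{lem:regular} gives $\CC(\nu_i)$ in the extension. This proves (1).

By the $\theta$-c.c., the sets $Z_i(\mbb S)$ and $Z_*(\mbb S)$ remain stationary in $\theta$. Their members are singular cardinals $\mu$ of the extension at which $\CC(\mu)$ holds. Those in $Z_*(\mbb S)$ have cofinality $\omega$. Every regular cardinal of $V$ in the interval $(\kappa_i^+,\kappa_{i+1})$ now has cofinality $\nu_i$, so the members of $Z_i(\mbb S)$ have cofinality $\nu_i$. This proves (2).
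\end{proof}

\end{document}
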